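\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\xm}{\xi_{\min}}

\begin{document}

\title[Homogenization of nonlinear Wasserstein gradient flows]{Homogenization of Wasserstein gradient flows with nonlinear diffusion: a sharp criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

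\begin{abstract}
Gao and Yip showed that the Wasserstein gradient-flow structure of a linear Fokker-Planck equation survives periodic homogenization. We treat general superlinear convex internal energies, including all porous medium energies, in an arbitrary smooth periodic potential and in every dimension. The solutions always converge, even for ill-prepared data. The limit is the unique solution of a kinetic equation on a tree formed by the sublevel sets of the potential. The terms of the energy dissipation inequality (EDI) converge to their effective counterparts, for all media and all well-prepared data, if and only if the positivity set of each nonzero Gibbs state is connected and winds around the period cell in every direction. The effective mobility is in general nonlinear. We also show that the effective metric dominates the Gromov-Hausdorff limit, and we characterize equality.
\end{abstract}

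\maketitle

\section{Introduction}

Optimal transport gives the space of probability densities a geometry in which many diffusion equations are gradient flows \cite{JKO,Otto}. In the dynamic formulation of Benamou and Brenier \cite{BB}, a heterogeneous medium enters through a positive definite matrix $B_\eps(x)$:
\[
W_\eps^2(\rho_0,\rho_1)=\inf\left\{\int_0^1\!\!\int\rho_t\la B_\eps v_t,v_t\ra\ud x\ud t:\ \pt_t\rho_t+\nabla\cdot(\rho_tv_t)=0\right\}.
\]
The gradient flow of an energy $E_\eps$ with respect to $W_\eps$ is
\begin{equation}\label{GF}
\pt_t\rho^\eps=\nabla\cdot\big(\rho^\eps B_\eps^{-1}\nabla\mu^\eps\big),\qquad \mu^\eps=\frac{\delta E_\eps}{\delta\rho}(\rho^\eps).
\end{equation}

\textsc{Gao and Yip} \cite{GY} studied \eqref{GF} when $E_\eps$ is the entropy relative to a density $\pi_\eps$, and both $\pi_\eps$ and $B_\eps$ oscillate on the scale $\eps$. Their main result \cite[Theorem 4.1]{GY} bounds from below each of the three terms in the energy dissipation inequality (EDI), for well-prepared initial data with uniform regularity. The limit is then a gradient flow for an effective energy and an effective Wasserstein metric. They suggested that the approach should extend to nonlinear equations.

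Here we consider the energies
\begin{equation}\label{energy}
E_\eps(\rho)=\int\left[\pi_\eps\,U\Big(\frac{\rho}{\pi_\eps}\Big)+V\Big(\frac x\eps\Big)\rho\right]\ud x,
\end{equation}
where $U$ is convex and $V$ is periodic. The choice $U(s)=s\log s$, $V=0$ is that of \cite{GY}. The choice $U(s)=s^m/(m-1)$ with $m>1$ and $\pi_\eps=1$ gives the porous medium equation
\begin{equation}\label{PME}
\pt_t\rho=\nabla\cdot\Big(B_\eps^{-1}\big(\nabla\rho^m+\rho\,\nabla[V(x/\eps)]\big)\Big).
\end{equation}
Its equilibria resemble water at rest on a rough bed. They vanish on part of each period cell, and different pools can have different levels. We ask: \textit{does \eqref{GF} have a limit, and for exactly which $U$ and $V$ is the gradient-flow structure preserved?} Our answers are as follows.
\begin{enumerate}
\item The whole family $\rho^\eps$ converges, strongly in the two-scale sense, and the limit is uniquely characterized (Theorem \ref{thmA}). No geometric or genericity condition is imposed on $V$, and the data need not be well-prepared.
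\item The terms of the EDI converge to the effective ones, for all media and all well-prepared data, if and only if a percolation condition (P) holds (Theorem \ref{thmB}). Condition (P) always holds for the entropy, so this contains the theorem of \cite{GY}. For \eqref{PME} it fails as soon as $V$ has a strict local minimum.
\item The effective distance is at least the Gromov-Hausdorff limit of $W_\eps$. In the setting of \cite{GY} the two agree only for flat media with a particular $\pi$ (Section \ref{sec6}). This confirms an expectation stated in \cite[Section 5.2]{GY}.
\end{enumerate}

The main difficulty is that the mobility in \eqref{GF} vanishes on an oscillating set which depends on the solution. The $H^1$ bounds used in \cite{GY} are therefore lost. We work instead with $\one_{\{\xi<\mu^\eps\}}$, which satisfies a linear equation at each level $\xi$. Its two-scale limit is a function on the tree of connected components of the sets $\{V<\xi\}$. A uniqueness theorem on this tree then replaces compactness.

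We now comment on related work. Convergence of gradient flows through the EDI goes back to \textsc{Sandier and Serfaty} \cite{SS}; see \cite{Mielke} for a survey and \cite{FMP} for Fokker-Planck equations. That a wiggly energy can create additional dissipation is known in finite dimensions \cite{DFM}. The result of \cite{GY} has been extended to McKean-Vlasov equations on $\bR^n$ in \cite{GY2}, and its time-discrete versions are analyzed in \cite{DGW}. In both works the diffusion is linear. Porous medium equations with an oscillating matrix and no potential are homogenized in \cite{AO}. Trapping of mass on the small scale appears in one-dimensional models of two-phase flow \cite{DMP,Sch}.

Our proofs adapt several known ideas. The kinetic formulation comes from \cite{LPT}. The use of the parabolic dissipation in the uniqueness proof is due to \textsc{Chen and Perthame} \cite{CP}; see \cite{CK} for variable coefficients. The strategy of combining two-scale limits with a kinetic uniqueness theorem is that of \textsc{Dalibard} \cite{Da} for conservation laws.

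The paper is organized as follows. Section \ref{sec2} introduces the $\eps$-system and the limit problem. Section \ref{sec3} contains the a-priori estimates. We pass to the limit in the equation in Section \ref{sec4} and in the EDI in Section \ref{sec5}. Section \ref{sec6} compares the limiting distances. Two technical lemmas are proved in the appendices.

\section{$\eps$-system: nonlinear Fokker-Planck equation and its effective description}\label{sec2}

The slow variable $x$ ranges over $\Omega=\mathbb T^n$, the fast variable $y$ ranges over $Y=\mathbb T^n$, and $1/\eps\in\mathbb N$. We write $g_\eps(x)=g(x,x/\eps)$. The following assumptions hold throughout.
\begin{enumerate}[(i)]
\item The functions $B(x,y)$, $\pi(x,y)$ and $V(y)$ are smooth, $B$ is symmetric positive definite, and $\pi>0$.
\item $U\in C([0,\infty))\cap C^\infty((0,\infty))$, with $U(0)=0$, $U''>0$ and $U'(\infty)=\infty$. After subtracting a linear function, $U'(0+)$ is either $0$ or $-\infty$.
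\end{enumerate}
Set $F(x,y,s)=\pi U(s/\pi)+Vs$, so that $E_\eps(\rho)=\int_\Omega F(x,x/\eps,\rho)\ud x$ and $\mu^\eps=U'(\rho^\eps/\pi_\eps)+V_\eps$. We allow any finite mass. This can always be normalized, since \eqref{GF} is invariant when $\rho$ and $\pi$ are multiplied by the same constant.

\subsection{$\eps$-gradient flow in EDI form}
The function $f=\rho^\eps/\pi_\eps$ solves
\[
\pi_\eps\pt_tf=\nabla\cdot\big(\pi_\eps B_\eps^{-1}(fU''(f)\nabla f+f\nabla V_\eps)\big).
\]
For smooth positive data, the maximum principle gives $e^{-C_\eps t}\min f_0\le f\le e^{C_\eps t}\max f_0$. The equation is then uniformly parabolic on bounded time intervals and has a unique smooth solution \cite{LSU}.

Suppose two smooth positive functions solve \eqref{GF} with source terms $g$ and $g'$. Their difference solves a linear equation in divergence form, so
\begin{equation}\label{contr}
\frac{\ud}{\ud t}\|(\rho-\rho')_+\|_{L^1}\le\|(g-g')_+\|_{L^1}.
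\end{equation}
The flow therefore extends uniquely to a semigroup of order-preserving contractions on $L^1_+(\Omega)$. This is our notion of solution.

The dissipation functionals are
\[
\psi_\eps^*(\rho,u)=\frac12\int_\Omega\rho\la B_\eps^{-1}\nabla u,\nabla u\ra\ud x,\qquad
\psi_\eps(\rho,v)=\sup_{u\in C^\infty(\Omega)}\big\{\la v,u\ra-\psi^*_\eps(\rho,u)\big\}.
\]
If $\rho_0^\eps$ is bounded above and away from zero, the solution is smooth for $t>0$, and the EDI holds in the sharp form
\begin{equation}\label{EDI}
\int_0^t\psi_\eps(\rho^\eps,\pt_\tau\rho^\eps)\ud\tau=\int_0^t\psi^*_\eps(\rho^\eps,-\mu^\eps)\ud\tau=\frac12\big(E_\eps(\rho^\eps_0)-E_\eps(\rho^\eps_t)\big).
\end{equation}

\subsection{Equilibria and effective coefficients}
Let $r=(U')^{-1}$, extended by zero on $(-\infty,0]$ if $U'(0+)=0$. Since $U(0)$ is finite, $r$ is integrable at $-\infty$. The Gibbs state of \emph{level} $\xi$, its mean, and its \emph{wet set} are
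\[
R(x,y,\xi)=\pi(x,y)\,r(\xi-V(y)),\qquad \bar R(x,\xi)=\int_YR\ud y,\qquad O_\xi=\{y:r(\xi-V(y))>0\}.
\]
Thus $O_\xi=Y$ if $U'(0+)=-\infty$, and $O_\xi=\{V<\xi\}$ otherwise. It is nonempty exactly when $\xi>\xm:=\min V+U'(0+)$. Put $Z=\{(y,\xi):y\in O_\xi\}$.

A level $\xi>\xm$ is called \emph{regular} if $U'(0+)=-\infty$ or if $\xi$ is a regular value of $V$. By Sard's theorem, the regular levels form an open set of full measure in $(\xm,\infty)$. At a regular level, $O_\xi$ has finitely many components, and their closures are disjoint. Define the tree
\[
\cT=\{c=(Q,\xi):\ \xi\text{ is regular and $Q$ is a component of }O_\xi\}.
\]
We order it by $(Q,\xi)\le(Q',\xi')$ if $\xi\le\xi'$ and $Q\subset Q'$, and we write $\dn c=\{c':c'\le c\}$. Two sets $\dn c$ and $\dn c'$ are nested or disjoint.

Over a maximal interval of regular levels, the components form finitely many increasing isotopic families $\xi\mapsto Q_\xi$, which we call \emph{branches}. So $\cT$ is a countable disjoint union of open intervals. It carries the measure $\ud c$ which equals $\ud\xi$ on each branch.

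For $c=(Q,\xi)$ we define a capacity $\theta$ and a mobility $M$ by
\begin{equation}\label{cell}
\theta(x,c)=\int_Q\pt_\xi R\ud y,\qquad
\la M(x,c)p,p\ra=\inf_{w\in C^\infty(Y)}\int_QR\,\la B^{-1}(p+\nabla w),p+\nabla w\ra\ud y,
\end{equation}
and we set $\sigma=M^{1/2}$. The matrix $M$ is nondecreasing along each branch. Let $\Lambda_c\subset\bR^n=H_1(Y;\bR)$ be the span of the homology classes of closed curves in $Q$. It is spanned by integer vectors and is constant along each branch. Let $P_c$ be the orthogonal projection onto $\Lambda_c$.

\begin{lem}\label{lem:cell}
Let $c=(Q,\xi)$. Let $\mathcal H_c$ be the closure of $\{\nabla w:w\in C^\infty(Y)\}$ in $L^2(Q,r(\xi-V)\ud y)$, and let $\mathcal V_c$ be the space of smooth divergence-free fields compactly supported in $Q$.
\begin{enumerate}[(a)]
\item A field $g\in L^2(Q,r(\xi-V)\ud y)$ lies in $\mathcal H_c$ if and only if $\int g\cdot q\ud y=0$ for all $q\in\mathcal V_c$.
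\item For every $x$, the range of $M(x,c)$ is $\Lambda_c$, and $\Lambda_c=\{\int q\ud y:q\in\mathcal V_c\}$.
\item $\|\sigma(\cdot,c)\|_{C^2(\Omega)}^2\le C\int_Qr(\xi-V)\ud y$, with $C$ independent of $c$.
\end{enumerate}
\end{lem}

The proof is in Appendix \ref{appA}. In particular, $\sup_x\theta$ and $\|\sigma\|_{C^2}^2$ are integrable over $\cT_K:=\cT\cap\{\xi<K\}$ for every $K$.

Fix $x$. For $\varrho\in L^1_+(Y)$, define $\chi[\varrho]=\one_{\{R(x,y,\xi)<\varrho(y)\}}$ on $Z$. Then $\varrho=\int\pt_\xi R\,\chi[\varrho]\ud\xi$. We say that $\varrho$ is an \emph{equilibrium} if $\nabla_y\chi[\varrho]=0$ in $Z$. A function $\rho(x,y)$ is \emph{in equilibrium} if $\rho(x,\cdot)$ is an equilibrium for a.e.\ $x$.

A bounded function on $Z$ with $\nabla_y=0$ will be regarded as a function on $\cT$. If it is nonincreasing in $\xi$, then its right-continuous representative is nonincreasing for the order of $\cT$.

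\subsection{The limit problem}
Write $\|\chi\|_\theta=\int_\Omega\int_\cT\theta|\chi|\ud c\ud x$.

\begin{defn}\label{def}
Let $\rho_0\in L^1_+(\Omega\times Y)$ be in equilibrium, and let $\chi_0=\chi[\rho_0]$. A measurable function $\chi:(0,\infty)\times\Omega\times\cT\to[0,1]$ is a \emph{kinetic solution} with datum $\rho_0$ if the following hold.
\begin{enumerate}[(K1)]
\item $\|\chi_t\|_\theta=\|\chi_0\|_\theta$ for a.e.\ $t$, and $\delta^{-1}\int_0^\delta\|\chi_t-\chi_0\|_\theta\ud t\to0$ as $\delta\to0$.
\item For $0\le\varphi\in C_c^\infty((0,\infty)\times\Omega)$, put
\[
\chi_\varphi(c)=\iint\chi\varphi,\qquad
\ell_\varphi(c)=-\iint\chi\big(\theta\,\pt_t\varphi+\nabla\cdot(M\nabla\varphi)\big),\qquad
d_\varphi(c)=\int_{\dn c}\ell_\varphi,
\]
where $\iint$ is the integral in $(t,x)$. Then $\chi_\varphi$ has a nonincreasing representative on $\cT$, $d_\varphi\ge0$, and
\begin{equation}\label{diss}
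\Big|\iint\chi\,\nabla\cdot(\varphi\sigma)\Big|^2\le d_\varphi\,|\pt_\xi\chi_\varphi|\qquad\text{for a.e. }c.
\end{equation}
Here $\pt_\xi\chi_\varphi$ is the pointwise derivative along a branch.
\end{enumerate}
\end{defn}

On each branch this reads $\theta\pt_t\chi-\nabla\cdot(M\nabla\chi)=\pt_\xi d$ with $d\ge0$. Inequality \eqref{diss} says that $d$ is at least the parabolic dissipation. The integration over $\dn c$ encodes the junction conditions, even when there are infinitely many junctions.

\subsection{Main results}
Our first result, Theorem \ref{thmA}, identifies the limit of $\rho^\eps$ with the kinetic solution. Convergence is measured with the unfolding operator \cite{CDG},
\[
T_\eps\rho(x,y)=\rho(\eps\lfloor x/\eps\rfloor+\eps y),\qquad y\in[0,1)^n,
\]
which is an isometry from $L^1(\Omega)$ into $L^1(\Omega\times Y)$.

Our second result concerns the effective gradient system. Given a density $\bar\rho$ on $\Omega$, define $\mu$ by $\bar R(x,\mu)=\bar\rho$, with $\mu=\xm$ where $\bar\rho=0$. The Gibbs state $R(x,\cdot,\mu)$ is the unique minimizer of $\int_YF(x,y,\varrho)\ud y$ among densities with mean $\bar\rho(x)$. Call the minimum $\bar F(x,\bar\rho)$; then $\pt_s\bar F(x,\bar\rho)=\mu$.

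Let $\bar M(x,\xi)$ be given by \eqref{cell} with $Y$ in place of $Q$. At a regular level it equals $\sum_QM(x,(Q,\xi))$. We set
\[
\bar E(\bar\rho)=\int_\Omega\bar F(x,\bar\rho)\ud x,\qquad
\psi^*(\bar\rho,u)=\frac12\int_\Omega\la\bar M(x,\mu)\nabla u,\nabla u\ra\ud x,
\]
and we let $\psi(\bar\rho,\cdot)$ be the Legendre transform of $\psi^*(\bar\rho,\cdot)$ over smooth $u$. The data are \emph{well-prepared} if $\inf\rho_0^\eps>0$ for each $\eps$ and
\begin{equation}\label{wp}
\sup_\eps\|\rho_0^\eps\|_{L^\infty}<\infty,\qquad\rho_0^\eps\rightharpoonup\bar\rho_0,\qquad E_\eps(\rho_0^\eps)\to\bar E(\bar\rho_0).
\end{equation}
Theorem \ref{thmB} states that the EDI converges term by term exactly under the condition
\begin{equation}\tag{P}
\text{for every $\xi>\xm$, the set $O_\xi$ is connected and its closed curves span }H_1(Y;\bR).
\end{equation}
It suffices to check (P) at regular levels, since $O_\xi$ is the increasing union of the wet sets at lower regular levels.

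\begin{rem}
\begin{enumerate}
\item Condition (P) holds if $U'(0+)=-\infty$ or if $V$ is constant. For $U=s\log s$ and $V=0$ we find $\bar F=\bar\rho\log(\bar\rho/\bar\pi)$ and $\bar M=\bar\rho\,\bar B^{-1}$, with the $\bar\pi$ and $\bar B$ of \cite{GY}. The lower bounds of \cite[Theorem 4.1]{GY} then become limits. They hold without any bound on derivatives of the data and without a uniform positive lower bound.
\item Let $U'(0+)=0$. Then (P) fails if $V$ has a strict local minimum, and it fails for every nonconstant $V$ if $n=1$. For $n=2$ it holds, for example, if $V$ vanishes outside a small disc and is a radially decreasing bump inside it.
\item In general the limit has memory. If $\Lambda_c=\{0\}$, then $M=0$ on $\dn c$. The inequality $d_\varphi(c)\ge0$ then says that the trapped mass $\int_{\dn c}\theta\chi$ never decreases, at a.e.\ point $x$.
\end{enumerate}
\end{rem}

\section{Some a-priori estimates}\label{sec3}

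For a smooth positive solution we write $\chi^\eps=\one_{\{\xi<\mu^\eps\}}$ and $J^\eps=\rho^\eps B_\eps^{-1}\nabla\mu^\eps$. Note that $\rho^\eps=R_\eps(x,\mu^\eps)$ and $x/\eps\in O_{\mu^\eps}$. Multiplying \eqref{GF} by $\phi(t,x,\mu^\eps)$, with $\phi(t,x,\xi)$ smooth and bounded together with its derivatives, gives
\begin{equation}\label{kin}
\frac{\ud}{\ud t}\int_\Omega\!\int_\bR\pt_\xi R_\eps\,\chi^\eps\phi
=\int_\Omega\!\int_\bR\pt_\xi R_\eps\,\chi^\eps\pt_t\phi
-\int_\Omega J^\eps\cdot\nabla_x\phi(\mu^\eps)-\int_\Omega\pt_\xi\phi(\mu^\eps)\,J^\eps\cdot\nabla\mu^\eps .
\end{equation}

For $c=(Q,\xi_c)$, choose $\eta_c\in C^\infty(Y)$ equal to $1$ near $\overline Q$ and to $0$ near the other components of $O_{\xi_c}$. If $\zeta(\xi)$ vanishes for $\xi\ge\xi_c$, then $\zeta(\mu^\eps)\nabla\eta_c(x/\eps)=0$. Hence, for the test function
\begin{equation}\label{test}
\phi=\varphi(t,x)\,\eta_c(x/\eps)\,\zeta(\xi),
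\end{equation}
no term of order $1/\eps$ appears in \eqref{kin}.

\begin{lem}\label{lem:est}
Let $\rho^\eps$ be smooth and positive, with mass at most $m_0$. Then, for every open $I\subset\bR$ and every $K>\max V$,
\begin{gather}
\int_0^\infty\!\!\int_{\{\mu^\eps\in I\}}J^\eps\cdot\nabla\mu^\eps\le\int_I\min\{m_0,\ (\max\pi)\,r(\xi-\min V)\}\ud\xi,\label{est1}\\
\|(\rho^\eps_t-R_\eps(K))_+\|_{L^1}\le\|(\rho^\eps_0-R_\eps(K))_+\|_{L^1}.\label{est2}
\end{gather}
Moreover, for $c=(Q,\xi)$, $0\le\varphi\in C^\infty(\Omega)$ and $s<t$,
\begin{equation}\label{est3}
\left[\int_\Omega\varphi\,\one_Q(x/\eps)\min\{\rho^\eps_\tau,R_\eps(\xi)\}\ud x\right]_{\tau=s}^{\tau=t}\ge-C\|\nabla\varphi\|_{L^\infty}\sqrt{t-s},
\end{equation}
where $C$ depends on $\xi$ and $m_0$ but not on $\eps$.
\end{lem}

\begin{proof}
Let $0\le\beta\in C_c^\infty(\bR)$ and $\zeta(\xi)=\int_\xi^\infty\beta$. Then
\[
\int\pt_\xi R_\eps\,\chi^\eps\zeta\ud\xi=\int\beta\min\{\rho^\eps,R_\eps\}\ud\xi.
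\]
Taking $\phi=\zeta$ in \eqref{kin} and letting $\beta\uparrow\one_I$ gives \eqref{est1}. Estimate \eqref{est2} follows from \eqref{contr}, because $R_\eps(K)$ is a smooth positive stationary solution.

For \eqref{est3}, use \eqref{test} with $\beta$ concentrating at $\xi$ from below. The last term in \eqref{kin} is nonnegative. The flux term is bounded using $|J^\eps|^2\le C\rho^\eps J^\eps\cdot\nabla\mu^\eps$ and \eqref{est1} with $I=(-\infty,\xi)$.
\end{proof}

The next lemma replaces integration by parts in $\xi$.

\begin{lem}\label{lem:tree}
Let $\ell\in L^1(\cT_K)$ satisfy $d(c):=\int_{\dn c}\ell\ge0$ for all $c\in\cT_K$. If $\phi:\cT\to[0,1]$ is nonincreasing, then
\[
\int_{\cT_K}\ell\,\phi\ud c\ge\int_{\cT_K}d\,|\pt_\xi\phi|\ud c\ge0 .
\]
\end{lem}

\begin{proof}
For $0<s<1$, the set $S=\{\phi>s\}\cap\cT_K$ meets each branch in an initial segment. Let $b_1,b_2,\dots$ be the points of $\cT_K$ at which such a segment ends inside its branch, and let $c_1,c_2,\dots$ be dense in $S$.

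The sets $S_N=\bigcup_{i\le N}(\dn b_i\cup\dn c_i)$ increase to $S$ up to a null set. Each $S_N$ is the disjoint union of the sets $\dn c$, where $c$ runs over its maximal elements. Each $b_i$ with $i\le N$ is maximal, since the points just above it are not in $S$. Hence $\int_{S_N}\ell\ge\sum_{i\le N}d(b_i)$, and so $\int_S\ell\ge\sum_id(b_i)$.

Now integrate in $s$. On each branch, the right side becomes the integral of $d$ against the measure $-\mathrm d\phi$. This measure is at least $|\pt_\xi\phi|\ud\xi$.
\end{proof}

Finally we describe the initial layer. Let $S^x_\tau$ be the semigroup on $L^1_+(Y)$ given by \eqref{GF} with $\eps=1$ and the slow variable frozen at $x$.

\begin{lem}\label{lem:layer}
For $\varrho\in L^1_+(Y)$, the limit $\Pi^x\varrho=\lim_{\tau\to\infty}S^x_\tau\varrho$ exists in $L^1(Y)$ and is an equilibrium. If $\varrho$ is an equilibrium, then $\Pi^x\varrho=\varrho$.

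Set $\Pi\rho_0(x,\cdot)=\Pi^x\rho_0(x,\cdot)$. If $T_\eps\rho_0^\eps\to\rho_0$ in $L^1(\Omega\times Y)$, then there are times $t_\eps\to0$ such that $T_\eps\rho^\eps_{t_\eps}\to\Pi\rho_0$ in $L^1(\Omega\times Y)$.
\end{lem}

\begin{proof}
Let $\varrho$ be smooth and positive, and put $\varrho_\tau=S_\tau^x\varrho$. By \eqref{est3} with $\varphi=1$, the quantity $\int_Q\min\{\varrho_\tau,R(\xi)\}\ud y$ is nondecreasing for each $(Q,\xi)\in\cT$. Given an equilibrium $\hat\varrho$, apply Lemma \ref{lem:tree} with
\[
\phi=\chi[\hat\varrho],\qquad \ell=\int_Q\pt_\xi R\,\big(\chi[\varrho_\tau]-\chi[\varrho_{\tau'}]\big)\ud y,\qquad\tau>\tau'.
\]
It shows that $\int\min\{\varrho_\tau,\hat\varrho\}$ is nondecreasing. Since mass is conserved, $\|\varrho_\tau-\hat\varrho\|_{L^1}$ is nonincreasing. Letting $\varrho\to\hat\varrho$, we see that equilibria are stationary.

The solution is bounded by a Gibbs state and its total dissipation is finite. So $\int\varrho_\tau|\nabla\mu_\tau|^2\to0$ along some sequence $\tau_k\to\infty$. With $f=\varrho_{\tau_k}/\pi$, the gradient
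\[
\nabla\big(fU'(f)-U(f)\big)=f\,\nabla(\mu_{\tau_k}-V)
\]
is bounded in $L^2$. As $sU'(s)-U(s)$ is strictly increasing, a subsequence of $\varrho_{\tau_k}$ converges in $L^1$ to some $\hat\varrho$. For $q\in C_c^\infty(Z;\bR^n)$,
\[
\int_Z\chi[\varrho_{\tau_k}]\,\nabla_y\cdot q=-\int_Yq(y,\mu_{\tau_k})\cdot\nabla\mu_{\tau_k}\longrightarrow0,
\]
because $R$ is bounded below on the support of $q$. Thus $\hat\varrho$ is an equilibrium, and the monotonicity above gives $\varrho_\tau\to\hat\varrho$. General $\varrho$ are handled by contraction, since the equilibria form a closed set.

For the last claim, suppose first that $\rho_0$ is smooth and positive and that $\rho_0^\eps=\rho_0(x,x/\eps)$. Put $\varrho(\tau,x,\cdot)=S^x_\tau\rho_0(x,\cdot)$. For fixed $\tau$, the function $\varrho(t/\eps^2,x,x/\eps)$ solves \eqref{GF} on $[0,\eps^2\tau]$ with a source term of size $O(1/\eps)$. By \eqref{contr}, $T_\eps\rho^\eps_{\eps^2\tau}\to\varrho(\tau)$ in $L^1$. This extends to general data by contraction. Finally, $\varrho(\tau)\to\Pi\rho_0$ by dominated convergence. We take $t_\eps=\eps^2\tau_\eps$ with $\tau_\eps\to\infty$ slowly enough.
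\end{proof}

\section{Passing to the limit in the $\eps$-gradient flow}\label{sec4}

\begin{thm}\label{thmA}
\begin{enumerate}[(i)]
\item For every $\rho_0\in L^1_+(\Omega\times Y)$ in equilibrium, there is exactly one kinetic solution. It has the form $\chi_t=\chi[\rho_t]$ with $\rho\in C([0,\infty);L^1(\Omega\times Y))$. Any two such solutions satisfy $\|(\rho_t-\rho'_t)_+\|_{L^1}\le\|(\rho_0-\rho'_0)_+\|_{L^1}$.
\item Let $\rho^\eps$ solve \eqref{GF}, and suppose $T_\eps\rho_0^\eps\to\rho_0$ in $L^1(\Omega\times Y)$ for an arbitrary $\rho_0\ge0$. Let $\chi[\rho_t]$ be the kinetic solution with datum $\Pi\rho_0$. Then
\[
\sup_{s\le t\le T}\|T_\eps\rho^\eps_t-\rho_t\|_{L^1(\Omega\times Y)}\longrightarrow0\qquad\text{for all }0<s<T.
\]
If $\rho_0$ is in equilibrium, one can take $s=0$.
\end{enumerate}
\end{thm}

In particular, probability densities $\rho^\eps_t$ converge to $\bar\rho_t=\int_Y\rho_t\ud y$ in the standard distance $W_2$, uniformly on $[s,T]$.

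The proof also gives the following facts, which we use in Section \ref{sec5}. Let $\gamma$ be the measure equal to $-\pt_\xi\chi$ on each branch. There is a function $p(t,x,c)\in\Lambda_c$ such that, on each branch,
\begin{equation}\label{p}
p\,\gamma=P_c\nabla_x\chi,\qquad
\int\beta\,d_\varphi\ud c\ge\int\beta\varphi\,\la Mp,p\ra\ud\gamma\quad\text{for all }\beta(c)\ge0,\ \varphi\ge0 .
\end{equation}
Moreover, $\int_{\{\xi<K\}}\la Mp,p\ra\ud\gamma$ is at most the right side of \eqref{est1} with $I=(-\infty,K)$.

\begin{proof}[Proof of uniqueness]
Let $\chi_1,\chi_2$ be kinetic solutions, and fix $K$. Let $\kappa_\tau(t)$ and $\omega_\delta(x)$ be standard even mollifiers. Put $u_i=\kappa_\tau*\chi_i$, and let $\mathcal J$ denote convolution with $\omega_\delta$. With $X_k=\sigma e_k\cdot\nabla$, we have $-\nabla\cdot M\nabla=\sum_kX_k^*X_k$.

Fix $t>\tau$ and $x$, and use $\varphi=\kappa_\tau(t-\cdot)\,\omega_\delta(x-\cdot)$ in (K2). For the solution $\chi_i$, the functions $\chi_\varphi$ and $\ell_\varphi$ are
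\[
\mathcal Ju_i\qquad\text{and}\qquad\ell_i=\mathcal J\Big(\theta\pt_tu_i+\sum_kX_k^*X_ku_i\Big).
\]
Inequality \eqref{diss} reads $\sum_k|\mathcal JX_ku_i|^2\le d_i|\pt_\xi\mathcal Ju_i|$. By Lemma \ref{lem:tree} and the arithmetic-geometric mean inequality,
\[
\int_{\cT_K}\big(\ell_1\mathcal Ju_2+\ell_2\mathcal Ju_1\big)
\ge\int_{\cT_K}\big(d_1|\pt_\xi\mathcal Ju_2|+d_2|\pt_\xi\mathcal Ju_1|\big)
\ge2\int_{\cT_K}\sum_k(\mathcal JX_ku_1)(\mathcal JX_ku_2).
\]
Integrate in $x$ and write $G=\mathcal J^2$. With inner products in $L^2(\Omega)$, we get
\[
\int_{\cT_K}\big(\la\theta\pt_tu_1,Gu_2\ra+\la Gu_1,\theta\pt_tu_2\ra\big)
\ge-\sum_k\int_{\cT_K}\big\la(GX_k^*X_k+X_k^*X_kG-2X_k^*GX_k)u_1,u_2\big\ra .
\]
By Lemma \ref{lem:comm}, Lemma \ref{lem:cell}(c) and dominated convergence, the right side tends to zero as $\delta\to0$. Therefore $\int_\Omega\int_{\cT_K}\theta u_1u_2$ is nondecreasing for $t>\tau$.

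By (K1), $\|u_i(2\tau)-\chi_{i,0}\|_\theta\to0$ as $\tau\to0$. Letting $\tau\to0$ and then $K\to\infty$ gives
\begin{equation}\label{overlap}
\|\chi_{1,t}\,\chi_{2,t}\|_\theta\ge\|\chi_{1,0}\,\chi_{2,0}\|_\theta\qquad\text{for a.e. }t.
\end{equation}
Take $\chi_1=\chi_2=\chi$. Then $\|\chi_t^2\|_\theta\ge\|\chi_0\|_\theta=\|\chi_t\|_\theta$, so $\chi$ takes only the values $0$ and $1$. Subtracting \eqref{overlap} from the conserved mass $\|\chi_{1,t}\|_\theta$ gives the contraction estimate, and with it uniqueness.
\end{proof}

\begin{proof}[Proof of existence and convergence]
By Lemma \ref{lem:layer}, it suffices to prove (ii) with $s=0$ when $\rho_0$ is in equilibrium. Existence follows as well, since every $\rho_0$ is the limit of some $T_\eps\rho_0^\eps$. By contraction, we may assume that each $\rho_0^\eps$ is smooth and positive.

Along a subsequence, $T_\eps\chi^\eps$ converges weakly-$*$ to a function $\chi(t,x,y,\xi)\in[0,1]$ which is nonincreasing in $\xi$. Let $\nu^\eps$, $j^\eps$ and $\lambda^\eps$ be the images of the measures
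\[
\ud t\ud x,\qquad J^\eps\ud t\ud x,\qquad J^\eps\cdot\nabla\mu^\eps\ud t\ud x
\]
under the map $(t,x)\mapsto(t,x,x/\eps,\mu^\eps)$. Recall that $|J^\eps|^2\le C\rho^\eps J^\eps\cdot\nabla\mu^\eps$. By \eqref{est1}, $j^\eps$ and $\lambda^\eps$ have bounded mass on $\{t<T,\ \xi<K\}$, and uniformly small mass near $\xi=-\infty$.

Extract vague limits $\nu$, $j$ and $\lambda$. Then $\nu=-\pt_\xi\chi$. By \eqref{est1}, $\lambda$ does not charge any set $\{\xi\in N\}$ with $|N|=0$.

Put $a=RB^{-1}$, which is continuous. For every $e\in\bR^n$ we have $2e\cdot j^\eps\le\lambda^\eps+\la ae,e\ra\nu^\eps$, and this passes to the limit. Optimizing in $e$ pointwise, we find a field $g$ on $Z$ with
\begin{equation}\label{CS}
j=a\,g\,\nu,\qquad\lambda\ge\la ag,g\ra\,\nu .
\end{equation}
In particular, $j$ is carried by $Z$, and $g\nu$ does not charge null sets of levels. So $j$ is carried by the branches.

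\smallskip
\emph{Step 1: local equilibrium.} For $q\in C_c^\infty((0,\infty)\times\Omega\times Z;\bR^n)$, the divergence theorem gives
\[
\int q\cdot a^{-1}\ud j^\eps=\iint q(t,x,x/\eps,\mu^\eps)\cdot\nabla\mu^\eps=-\iint\!\!\int_\bR\chi^\eps\big(\nabla_x\cdot q+\eps^{-1}\nabla_y\cdot q\big)(t,x,x/\eps,\xi).
\]
Multiplying by $\eps$ shows that $\nabla_y\chi=0$ in $Z$. Thus $\chi$ is a nonincreasing function on $\cT$, and $\nu=\gamma\otimes\ud y$ over each branch. Without multiplying by $\eps$, we obtain
\begin{equation}\label{grad}
\int q\cdot g\ud\nu=-\int\chi\,\nabla_x\cdot q\qquad\text{whenever }\nabla_y\cdot q=0.
\end{equation}
Next, take $\phi=\eps w(t,x,x/\eps,\xi)$ in \eqref{kin}, with $w$ smooth and compactly supported. In the limit,
\begin{equation}\label{div}
\int\nabla_yw\cdot\ud j=0 .
\end{equation}

\smallskip
\emph{Step 2: identification of the flux.} Fix a branch $\xi\mapsto Q_\xi$ and a point $c_0$ on it, of level $\xi_0$. For $q\in\mathcal V_{c_0}$, identity \eqref{grad} gives
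\[
\Big(\int q\cdot g\ud y\Big)\gamma=\Big(\int q\ud y\Big)\cdot\nabla_x\chi\qquad\text{on the part of the branch where }\xi>\xi_0 .
\]
By Lemma \ref{lem:cell}(b), the means $\int q\ud y$ fill $\Lambda_c$. Hence $P_c\nabla_x\chi=p\gamma$ for some $\Lambda_c$-valued function $p$, and $p\gamma$ does not charge null sets of levels. Moreover $\int q\cdot(g-p)\ud y=0$ holds $\gamma$-a.e.\ on $\{\xi>\xi_0\}$.

By \eqref{CS}, $g(t,x,\cdot,\xi)\in L^2(Q_\xi,r(\xi-V)\ud y)$ for $\gamma$-a.e.\ $(t,x,c)$. Let $c_0$ and $q$ run through countable dense sets. Lemma \ref{lem:cell}(a) then shows that $g-p\in\mathcal H_c$, $\gamma$-a.e.

Now use \eqref{div} with $w=\Psi(t,x,\xi)\eta_{c_0}(y)w_1(y)$, where $\Psi$ is supported in levels of the branch below $\xi_0$. This gives $\int_{Q_\xi}ag\cdot\nabla w_1\ud y=0$ for all $w_1\in C^\infty(Y)$, $\gamma$-a.e. Thus $g$ is the minimizer in $p+\mathcal H_c$ of the cell problem \eqref{cell}. Consequently,
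\begin{equation}\label{flux}
\int_{Q_\xi}ag\ud y=Mp,\qquad\int_{Q_\xi}\la ag,g\ra\ud y=\la Mp,p\ra\qquad\gamma\text{-a.e.}
\end{equation}

For smooth $\Lambda_c$-valued test fields $\Psi(t,x,\xi)$ on the branch, we have
\begin{equation}\label{ibp}
\int\Psi\cdot p\ud\gamma=-\int\chi\,\nabla_x\cdot\Psi .
\end{equation}
Since $p\gamma$ does not charge null sets of levels, we may mollify in $\xi$. This extends \eqref{ibp} to $\Psi=\beta M\nabla\varphi$ and $\Psi=\beta\varphi\,\sigma e_k$, where $\beta$ is bounded, Borel, and compactly supported in the branch.

\smallskip
\emph{Step 3: condition (K2).} Let $0\le\beta\in C_c^\infty$ be supported in a branch, below a point $c$ of that branch. Let $\zeta(\xi)=\int_\xi^\infty\beta$. Insert \eqref{test} in \eqref{kin}, integrate in time, and pass to the limit:
\[
-\int_{\dn c}\zeta\iint\theta\chi\,\pt_t\varphi+\int\eta_c\,\zeta\,\nabla\varphi\cdot\ud j=\int\varphi\,\eta_c\,\beta\ud\lambda .
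\]
Apply \eqref{flux} and \eqref{ibp} on compact subintervals that exhaust the branches in $\dn c$. The second term becomes $-\int_{\dn c}\zeta\iint\chi\nabla\cdot(M\nabla\varphi)$. The left side is therefore $\int_{\dn c}\zeta\ell_\varphi$, which equals $\int\beta\,d_\varphi\ud c$ by Fubini's theorem.

By \eqref{CS} and \eqref{flux}, the right side is at least $\int\beta\varphi\la Mp,p\ra\ud\gamma$. This proves \eqref{p}, and the bound stated after \eqref{p} follows from \eqref{est1} and \eqref{CS}. Since $d_\varphi$ is continuous on each branch, $d_\varphi\ge0$. Finally, \eqref{ibp} and the Cauchy-Schwarz inequality give
\[
\Big|\int\beta\iint\chi\,\nabla\cdot(\varphi\sigma)\Big|^2=\Big|\int\beta\varphi\,\sigma p\ud\gamma\Big|^2\le\Big(\int\beta\,d_\varphi\ud c\Big)\Big(\int\beta\,(-\mathrm d\chi_\varphi)\Big).
\]
Lebesgue differentiation yields \eqref{diss}.

\smallskip
\emph{Step 4: condition (K1).} By \eqref{est2}, no mass escapes to $\xi=+\infty$. Hence $\|\chi_t\|_\theta=\|\chi_0\|_\theta$ for a.e.\ $t$.

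Let $\chi_+$ be a weak-$*$ limit point of $\delta^{-1}\int_0^\delta\chi_t\ud t$ as $\delta\to0$. Passing to the limit in \eqref{est3} with $s=0$, we find
\[
\int_{\dn c}\theta\,(\chi_+-\chi_0)\ge0\qquad\text{for a.e. $x$ and all $c$.}
\]
Apply Lemma \ref{lem:tree} with $\phi=\chi_0(x,\cdot)$, which is allowed because $\rho_0$ is in equilibrium. It gives $\int_{\cT_K}\theta\chi_0(\chi_+-1)\ge0$ for all $K$. So $\chi_+=1$ wherever $\chi_0=1$. By conservation of mass, $\|\chi_t-\chi_0\|_\theta=2\|\chi_0(1-\chi_t)\|_\theta$, and (K1) follows.

\smallskip
\emph{Step 5: strong convergence.} We have shown that $\chi$ is a kinetic solution. By uniqueness, the whole family converges and $\chi\in\{0,1\}$. Weak convergence of $[0,1]$-valued functions to such a limit is strong. Put $\rho_t=\int\pt_\xi R\,\chi_t\ud\xi$. With \eqref{est2}, we get $T_\eps\rho^\eps\to\rho$ in $L^1((0,T)\times\Omega\times Y)$.

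For $0\le h\le\delta$ and $0<s<\delta$, contraction gives
\[
\|\rho^\eps_{t+h}-\rho^\eps_t\|_{L^1}\le\|\rho_h^\eps-\rho_0^\eps\|_{L^1}\le\|\rho^\eps_s-\rho^\eps_0\|_{L^1}+\|\rho^\eps_{h+s}-\rho^\eps_0\|_{L^1}.
\]
Averaging in $s$, we find
\[
\limsup_{\eps\to0}\ \sup_{t\ge0,\ h\le\delta}\|\rho^\eps_{t+h}-\rho^\eps_t\|_{L^1}\le\frac2\delta\int_0^{2\delta}\|\chi_s-\chi_0\|_\theta\ud s .
\]
The right side tends to zero with $\delta$, by (K1). Hence the convergence is uniform on $[0,T]$, and $\rho$ is continuous.
\end{proof}

\section{Limit of the EDI formulation}\label{sec5}

\begin{thm}\label{thmB}
Fix $U$ and $V$. The following are equivalent.
\begin{enumerate}[(a)]
\item Condition \textup{(P)} holds.
\item For all $\pi$ and $B$, all well-prepared data, and all $t>0$,
\begin{equation}\label{conv}
E_\eps(\rho^\eps_t)\to\bar E(\bar\rho_t),\qquad\int_0^t\psi_\eps(\rho^\eps,\pt_\tau\rho^\eps)\ud\tau\to\int_0^t\psi(\bar\rho,\pt_\tau\bar\rho)\ud\tau .
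\end{equation}
\end{enumerate}
When they hold, $\max\{\mu,k\}\in L^2(0,T;H^1(\Omega))$ for every $k>\xm$. This defines $\nabla\mu$, which we set to zero on $\{\bar\rho=0\}$. Moreover,
\begin{gather}
\int_0^t\psi_\eps^*(\rho^\eps,-\mu^\eps)\ud\tau\to\int_0^t\psi^*(\bar\rho,-\mu)\ud\tau,\qquad
\pt_t\bar\rho=\nabla\cdot\big(\bar M(x,\mu)\nabla\mu\big),\label{conv2}\\
\bar E(\bar\rho_t)+\int_0^t\big[\psi(\bar\rho,\pt_\tau\bar\rho)+\psi^*(\bar\rho,-\mu)\big]\ud\tau=\bar E(\bar\rho_0).\label{EDE}
\end{gather}
\end{thm}

In the scheme of \cite{SS}, the three lower bounds and the chain rule for the limit system together imply \eqref{conv}. So when (P) fails, one of these ingredients is false for some medium and some well-prepared data.

We begin with three observations on well-prepared data.

First, for uniformly bounded densities, $E_\eps(\rho^\eps)=\int_{\Omega\times Y}F(x,y,T_\eps\rho^\eps)+o(1)$. By \eqref{wp} and lower semicontinuity, every weak limit of $T_\eps\rho_0^\eps$ is the minimizer $\rho_0=R(x,y,\mu_0(x))$. Lower semicontinuity also shows that the integral of the nonnegative function
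\[
\tfrac12F(T_\eps\rho_0^\eps)+\tfrac12F(\rho_0)-F\big(\tfrac12(T_\eps\rho_0^\eps+\rho_0)\big)
\]
tends to zero. By strict convexity, $T_\eps\rho_0^\eps\to\rho_0$ strongly. Theorem \ref{thmA} thus applies with $s=0$.

Second, \eqref{est2} gives $\rho^\eps\le R_\eps(K)$ for some $K>\max V$. Hence $E_\eps(\rho_t^\eps)\to\int_{\Omega\times Y}F(x,y,\rho_t)$. The first statement in \eqref{conv} is therefore equivalent to
\begin{equation}\label{single}
\chi(t,x,(Q,\xi))=\one_{\{\xi<\mu(t,x)\}} .
\end{equation}

Third, $\varphi\mapsto d_\varphi(Y,K)$ is a nonnegative distribution. By conservation of mass, it vanishes when $\varphi=\varphi(t)$, and so it vanishes identically. If \eqref{single} holds, \eqref{ibp} turns this into
\begin{equation}\label{cont}
\pt_t\bar\rho=\nabla\cdot J,\qquad J=\sum_Q(Mp)\big(t,x,(Q,\mu)\big),
\end{equation}
where $J=0$ if $\mu$ is not regular. Young's inequality in each summand gives
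\begin{equation}\label{action}
2\int_0^t\psi(\bar\rho,\pt_\tau\bar\rho)\ud\tau\le\int_{\{\tau<t\}}\la Mp,p\ra\ud\gamma<\infty.
\end{equation}

\begin{proof}[Proof that (a) implies (b), \eqref{conv2} and \eqref{EDE}]
Under (P), the tree has one point at each regular level. So \eqref{single} holds, and the energies converge.

Fix $k>\xm$. By Lemma \ref{lem:cell}(b) and monotonicity, $\bar M$ is uniformly positive definite for $\xi\ge k$. Put $\mu_k=\max\{\mu,k\}=k+\int_k^\infty\chi\ud\xi$. Summing \eqref{ibp} over the branches gives $\nabla\mu_k=p\,\one_{\{\mu>k\}}\in L^2$, where $p=0$ if $\mu$ is not regular. Thus $J=\bar M\nabla\mu$ in \eqref{cont}. Since $\bar M(x,\mu)$ is bounded, $J\in L^2$.

We now use the chain rule argument of \cite{AL}. Let $\bar E_k$ be the energy with convex density $\int_0^s\max\{\pt_s\bar F,k\}$. Then
\[
\int_\Omega\mu_k(\tau)\,(\bar\rho_{\tau+h}-\bar\rho_\tau)\le\bar E_k(\bar\rho_{\tau+h})-\bar E_k(\bar\rho_\tau)\le\int_\Omega\mu_k(\tau+h)\,(\bar\rho_{\tau+h}-\bar\rho_\tau).
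\]
Divide by $h$, integrate in $\tau$, and let $h\to0$. We use here that $\pt_t\bar\rho\in L^2H^{-1}$, that $\mu_k\in L^2H^1$, and that $\bar\rho$ is bounded and continuous in $L^1$. The result is
\[
\bar E_k(\bar\rho_0)-\bar E_k(\bar\rho_t)=\int_0^t\!\!\int_\Omega J\cdot\nabla\mu_k.
\]
Letting $k\downarrow\xm$, we obtain $\bar E(\bar\rho_0)-\bar E(\bar\rho_t)=2\int_0^t\psi^*(\bar\rho,-\mu)\ud\tau$.

By \eqref{action}, $\int_0^t\psi\le\int_0^t\psi^*$. For the reverse inequality, test the supremum defining $\psi$ with smooth approximations of $-\mu_k$ in $H^1$, and let $k\downarrow\xm$. This proves \eqref{EDE}. The convergence of both dissipation terms now follows from \eqref{EDI} and the convergence of the energies.
\end{proof}

\begin{proof}[Proof that (b) implies (a)]
Suppose that (b) holds and (P) fails. Then $U'(0+)=0$, and $\xm$ is finite. We take $\pi=1$ and $B=B(y)$. For $e\in\bZ^n\setminus\{0\}$, let $A=\{x:e\cdot x\in(0,\frac12)+\bZ\}$, so that $|A|=\frac12$. We use the well-prepared data
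\[
\rho_0^\eps=r\big(\mu_0(x)-V(x/\eps)\big)+\eps,\qquad\mu_0=k_1\text{ on }A,\quad\mu_0=k_0\text{ off }A .
\]
By (b), \eqref{single} holds. Since $\theta$ and $M$ do not depend on $x$, uniqueness shows that $\chi$ is invariant under translations orthogonal to $e$. Comparison with the stationary kinetic solutions $\one_{\{\xi<k\}}$ gives $k_0\le\mu\le k_1$.

\smallskip
\emph{Case 1: at some regular level $\xi_*$, the spaces $\Lambda_c$ do not together span $\bR^n$.} They are spanned by integer vectors, so we can choose $e$ orthogonal to all of them. Then $e\perp\Lambda_c$ at all lower levels too. By \eqref{p}, $p=0$ on $\{\xi\le\xi_*\}$.

Take $B=I$ and $k_0=\xm$. Put $k_2=\max V+1$, and choose $k_1>\xi_*$ with $\bar R(k_1)>2\bar R(k_2)$. Define
\[
\Delta_t(k)=\int_\Omega\big[\min\{\bar\rho_t,\bar R(k)\}-\min\{\bar\rho_0,\bar R(k)\}\big]\ud x .
\]
This is the limit of $\sum_Qd_\varphi(Q,k)$ as $\varphi\uparrow\one_{(0,t)}$, so $\Delta_t\ge0$. Note also that $\bar F(s)=\xm s+\int_{\xm}^\infty(s-\bar R(k))_+\ud k$. Using (b), \eqref{EDI}, \eqref{action} and \eqref{p}, we get
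\[
\int_{\xm}^\infty\Delta_t\ud k=\bar E(\bar\rho_0)-\bar E(\bar\rho_t)=2\int_0^t\psi\ud\tau\le\int_{\{\tau<t\}}\la Mp,p\ra\ud\gamma\le\int_{\xi_*}^\infty\Delta_t\ud k .
\]
Hence $\Delta_t=0$ on $(\xm,\xi_*)$. In other words, $\int\min\{\bar\rho_t,\bar R(k)\}=\frac12\bar R(k)$ for these $k$. Dividing by $\bar R(k)$ and letting $k\downarrow\xm$, we find $|\{\bar\rho_t>0\}|=\frac12$ for every $t$.

For $\xi\ge k_2$ we have $O_\xi=Y$ and $M\ge r(1)I$. So $\int_0^\infty\int_\Omega|\nabla(\mu-k_2)_+|^2<\infty$. The function $(\mu_t-k_2)_+$ vanishes on half of $\Omega$. By Poincar\'e's inequality, it tends to zero in $L^2$ along a sequence of times. The mass is then at most $\bar R(k_2)$. But the mass equals $\frac12\bar R(k_1)$, a contradiction.

\smallskip
\emph{Case 2: the spaces $\Lambda_c$ together span $\bR^n$ at every regular level.} Since (P) fails, some regular level has at least two components. So there are two branches $Q^1_\xi$ and $Q^2_\xi$, both defined near an interval $[k_0,k_1]$ with $k_0<k_1$, such that the space $\Lambda$ of the first is nontrivial. Choose $e$ in this space.

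Take $B^{-1}=b(y)I$, with $b$ smooth and positive, $b=L$ on $Q^1_{k_1}$, and $b=1$ on $Q^2_{k_1}$. On the first branch, $\nabla_x\chi$ is parallel to $e$, so $p=\nabla\mu$. There we also have $\la Me,e\ra\ge L/C$ for $\xi\ge k_0$. The bound stated after \eqref{p} does not depend on $B$. Hence
\[
\int_0^1\!\!\int_\Omega|\nabla\mu|^2\le C/L .
\]

On the second branch, $M$ does not depend on $L$. The function $R_2(\xi)=\int_{Q^2_{k_1}}r(\xi-V)\ud y$ is strictly increasing on $[k_0,k_1]$. The inequality $d_\varphi(Q^2_{k_1},k_1)\ge0$ reads $\pt_tR_2(\mu)\ge\nabla\cdot(M\nabla\mu)$. Fix $0\le\varphi\in C_c^\infty(A)$ with integral one. Then
\[
\int_\Omega\varphi\,R_2(\mu_t)\ud x\ge R_2(k_1)-CL^{-1/2}\qquad\text{for }0\le t\le1 .
\]
Let $L\to\infty$, and choose $t_L\in(0,1)$ with $\|\nabla\mu_{t_L}\|_{L^2}\to0$. Along a subsequence, $\mu_{t_L}$ tends to a constant $k$ in $L^2$. The last inequality forces $k=k_1$. Conservation of mass gives $\bar R(k)=\frac12(\bar R(k_0)+\bar R(k_1))$, so $k<k_1$. This is a contradiction.
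\end{proof}

\section{Comparison between limiting distances}\label{sec6}

In this section $B=B(y)$. The Riemannian distances of $B(x/\eps)$ converge to the distance given by the stable norm of $B$. The dual of the stable norm is the comass norm \cite[Chapter 4]{Gromov},
\[
\|p\|_*=\inf_{w\in C^\infty(Y)}\ \max_{y\in Y}\ \la B^{-1}(p+\nabla w),p+\nabla w\ra^{1/2}.
\]
The Gromov-Hausdorff limit $W_{\rm GH}$ of $W_\eps$ is the quadratic Wasserstein distance for the stable norm; see \cite[Section 5.2]{GY}.

The next proposition extends to arbitrary weights a theorem of \textsc{Vernicos} \cite[Theorem 32]{Ve}, which is the case $R=\sqrt{\det B}$.

\begin{prop}\label{prop}
For all $x\in\Omega$, $\xi>\xm$ and $p\in\bR^n$,
\[
\la\bar M(x,\xi)p,p\ra\le\bar R(x,\xi)\,\|p\|_*^2 .
\]
For given $(x,\xi)$, equality holds for all $p$ if and only if the metric $B$ is flat and $R(x,\cdot,\xi)$ is a constant multiple of $\sqrt{\det B}$.
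\end{prop}

\begin{proof}
The inequality follows by bounding the quadratic form in \eqref{cell} by its maximum in $y$.

Suppose equality holds for all $p$. Let $v_p$ be the minimizer of the cell problem. It is linear in $p$, and by elliptic regularity it is a smooth closed form on $O_\xi$. A minimizing sequence for $\|p\|_*$ is also minimizing for the cell problem, so it converges to $v_p$ in $L^2(R\ud y)$. Hence $\la B^{-1}v_p,v_p\ra\le\|p\|_*^2$ on $O_\xi$. Equality of the integrals forces equality everywhere on $O_\xi$.

By polarization, $\la B^{-1}v_{e_i},v_{e_j}\ra$ is a constant positive definite matrix. So the local primitives of the $v_{e_i}$ are coordinates in which $B$ is constant. In these coordinates, the equations $\nabla\cdot(RB^{-1}v_{e_i})=0$ say that $R/\sqrt{\det B}$ is locally constant on $O_\xi$. Since $R$ is continuous and vanishes on $\pt O_\xi$, we must have $O_\xi=Y$.

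Conversely, on a flat torus each class $p$ has a parallel representative. It has constant length, which is at least $\|p\|_*$. It solves the cell problem when $R$ is a multiple of $\sqrt{\det B}$. This gives the reverse inequality.
\end{proof}

Let $\overline W^2$ be the infimum of $2\int_0^1\psi(\bar\rho,\pt_t\bar\rho)\ud t$ over curves with given endpoints. The proposition gives $\psi^*(\bar\rho,u)\le\frac12\int\bar\rho\,\|\nabla u\|_*^2$. By duality and the Benamou-Brenier formula,
\[
W_{\rm GH}\le\overline W\qquad\text{in every dimension.}
\]

In the setting of \cite{GY}, $\overline W$ is the Wasserstein distance of the metric $\bar B(x)$. It equals $W_{\rm GH}$ exactly when the two underlying norms agree at every $x$. By the proposition, this happens if and only if $B$ is flat and $\pi(x,y)=\alpha(x)\sqrt{\det B(y)}$ for some function $\alpha$. For $n=1$ this is the condition found in \cite{GY}.

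For nonlinear diffusion, $\psi$ is in general not a Wasserstein dissipation. Consider \eqref{PME} with $B=I$ and $V$ nonconstant. By the proposition, $\bar M/\bar R\ne I$ at every level. On the other hand, $\bar M/\bar R\to I$ as $\xi\to\infty$, since $r(\xi-\max V)/r(\xi-\min V)\to1$. So the effective mobility is a nonlinear function of the density, as for the distances of \cite{DNS}.

\section{Conclusion}

For the energies \eqref{energy}, homogenization always holds, and condition (P) decides whether the gradient-flow structure is preserved. The two cases in the proof of Theorem \ref{thmB} show how it can be lost. Either energy is dissipated at levels where the limit carries no flux, or separate components of a wet set fall out of equilibrium with each other.

Our assumptions allow slow dependence in $\pi$ and $B$, which for the entropy includes any smooth potential. For general $U$ we have not treated a slowly varying potential, nor an interaction energy as in \cite{GY2}. Such a forcing can drive a flux at the critical levels of $V$, which our proof excludes through \eqref{est1}. That case, and the case of fast diffusion, are not settled here.

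\appendix

\section{Proof of Lemma \ref{lem:cell}}\label{appA}

(a) Elements of $\mathcal H_c$ clearly annihilate $\mathcal V_c$. Conversely, if $g$ annihilates $\mathcal V_c$, then de Rham's theorem gives $g=\nabla w$ with $w\in H^1_{\rm loc}(Q)$. If $Q=Y$, we conclude by mollification.

Otherwise, let $\Phi_s$ be the flow of $-\nabla V$. Since $\xi$ is regular, $\Phi_s(\overline Q)\subset Q$ for $s>0$. So $w\circ\Phi_s$ is of class $H^1$ near $\overline Q$, and its gradient lies in $\mathcal H_c$.

We have $r(\xi-V)\le r(\xi-V\circ\Phi_s)$. Hence the operators $g\mapsto(D\Phi_s)^T(g\circ\Phi_s)$, $0<s<1$, are uniformly bounded on the weighted space. As $s\to0$ they converge to the identity on $C_c(Q)$, and therefore on the whole space. Thus $g\in\mathcal H_c$.

(b) We have $Mp=0$ if and only if the constant field $p$ lies in $\mathcal H_c$. By (a), this means that $p\perp\int q\ud y$ for all $q\in\mathcal V_c$. By de Rham's theorem, it also means that $p\cdot\ud y$ is exact on $Q$, that is, $p\perp\Lambda_c$.

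(c) Put $D=\pi B^{-1}$. The minimizer $v(x)\in p+\mathcal H_c$ satisfies
\[
\int_Qr(\xi-V)\la Dv,h\ra\ud y=0\qquad\text{for all }h\in\mathcal H_c.
\]
The space $\mathcal H_c$ does not depend on $x$, and $D$ is smooth and uniformly elliptic. Differentiating in $x$ gives $\|\pt^\alpha v\|\le C\|v\|$ in the weighted norm, for $|\alpha|\le2$. Hence $|\la\pt^\alpha M\,p,p\ra|\le C\la Mp,p\ra$.

On the fixed space $\Lambda_c$, the matrix $M$ is positive definite, so $\sigma$ is smooth. At a given $x$, choose an orthonormal basis of $\Lambda_c$ in which $\sigma$ is diagonal, with entries $s_i>0$. Then $|(\pt^\alpha M)_{ij}|\le Cs_is_j$. For first-order derivatives $\pt$ and $\pt'$, differentiating $\sigma^2=M$ gives
\[
(s_i+s_j)(\pt\sigma)_{ij}=(\pt M)_{ij},\qquad
(s_i+s_j)(\pt\pt'\sigma)_{ij}=\big(\pt\pt'M-\pt\sigma\,\pt'\sigma-\pt'\sigma\,\pt\sigma\big)_{ij}.
\]
The first identity yields $|(\pt\sigma)_{ij}|\le C\min\{s_i,s_j\}$. The second then yields the same bound for $(\pt\pt'\sigma)_{ij}$. Finally, $s_i^2\le|M|\le C\int_Qr(\xi-V)\ud y$, by taking $w=0$ in \eqref{cell}. \qed

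\section{A commutator estimate}

The following is a second-order version of the commutator lemma of DiPerna and Lions \cite{DL}.

\begin{lem}\label{lem:comm}
Let $X=b\cdot\nabla$ with $b\in C^2(\Omega;\bR^n)$. Let $G$ be convolution with $k_\delta=\delta^{-n}k(\cdot/\delta)$, where $k\in C_c^\infty$ has integral one. Then the operator
\[
A_\delta=GX^*X+X^*XG-2X^*GX
\]
satisfies $\|A_\delta\|_{L^2\to L^2}\le C\|b\|_{C^2}^2$ for small $\delta$. Moreover, $A_\delta u\to0$ in $L^2$ for every $u\in L^2(\Omega)$.
\end{lem}

\begin{proof}
Put $h=\nabla\cdot b$, so that $X^*=-X-h$. Then
\[
A_\delta=[G,X^*]X+X^*[X,G]=-[X,[X,G]]+[h,G]X-h[X,G].
\]
Write the kernel of an operator $S$ in the variables $z=x-x'$ and $x'$. The kernel of $[X,S]$ is obtained from it by applying
\[
\big(b(x'+z)-b(x')\big)\cdot\nabla_z+b(x')\cdot\nabla_{x'}+h(x').
\]
Apply this $i$ times to $k_\delta(z)$, with $i=1$ or $2$. The result is bounded by $C\|b\|_{C^2}^i\,\delta^{-n}\one_{\{|z|\le C\delta\}}$, because each factor $1/\delta$ is matched by an increment of $b$ or $\nabla b$.

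The kernel of $[h,G]X$ is $-\nabla_{x'}\cdot\big((h(x)-h(x'))\,k_\delta(x-x')\,b(x')\big)$. It satisfies the same bound with $i=2$. Young's inequality now gives the estimate on $A_\delta$. For smooth $u$, the convergence $A_\delta u\to0$ is immediate from the definition. It extends to $L^2$ by density.
\end{proof}

\end{document}
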